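\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\RR}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Principal eigenvalue of the fractional Laplacian\\ with a large and rough incompressible drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_A=\Delta^{\al/2}+Ab\cdot\nabla$ act on a bounded open set $D\subset\Rd$ with the Dirichlet condition. For every $\al\in(0,2)$ and every integrable divergence-free $b$, we show that the least principal eigenvalue of $L_A$ converges, as $A\to+\infty$, to the minimum of the Rayleigh quotient of $\Delta^{\al/2}$ over the renormalized first integrals of $b$. On Lipschitz domains the eigenvalue is unique and monotone in $|A|$, and all first integrals are renormalized, if $\al\ge1$ and $b\in L^{\al/(\al-1)}$, or if $\al<1$ and $b$ has a modulus of continuity $\omega$ with $\int_0^1 dr/(r^\al\omega(r))=\infty$. For $d\ge3$ both the exponent and the condition on $\omega$ are optimal.
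\end{abstract}

\section{Introduction}

Our starting point is a theorem of Bogdan and Komorowski \cite{BK}. Let $d\ge2$, let $D\subset\Rd$ be a nonempty bounded open set, and let $b\in L^1(D;\Rd)$ satisfy
\begin{equation}\label{div}
\int_D b\cdot\nabla\psi\,dx=0,\qquad \psi\in C_c^\infty(D).
\end{equation}
Write $\cE$ for the Dirichlet form of $\Delta^{\al/2}$, put $V=H_0^{\al/2}(D)$, and let $\la_A$ be the principal Dirichlet eigenvalue of $L_A=\Delta^{\al/2}+Ab\cdot\nabla$. Theorem 1.1 of \cite{BK} states that
\begin{equation}\label{BK}
\lim_{A\to+\infty}\la_A=\min\{\cE(w,w):\ w\in V,\ \|w\|_2=1,\ \diver(wb)=0\},
\end{equation}
where $\min\emptyset=+\infty$, provided that $1<\al<2$, $D$ is a $C^{1,1}$ domain with connected exterior, and $b\in L^\infty(D)\cap W^{1,2d/(d+\al)}(D)$. This is the nonlocal counterpart of a result of Berestycki, Hamel and Nadirashvili \cite{BHN}. For second order operators, Liu and Lou \cite{LL} later proved that $\la_A$ is monotone in $|A|$; see also \cite{GLZ}. We know of no subsequent extension of \eqref{BK} for $\al<2$.

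Heuristically, a fast flow averages the eigenfunction along streamlines, so the limit sees only functions which are constant on them. For rough $b$ the equation $\diver(wb)=0$ may fail to express this constancy: streamlines carrying the values $1$ and $-1$ can merge and go on with the value $0$. We therefore distinguish the {\em first integrals} from the {\em renormalized} ones, in the spirit of \cite{DL}:
\begin{align*}
\cI&=\Big\{w\in V:\ wb\in L^1,\ \int_D w\,b\cdot\nabla\psi\,dx=0\ \text{ for }\psi\in C_c^\infty(\Rd)\Big\},\\
\cR&=\Big\{w\in V:\ \int_D f(w)\,b\cdot\nabla\psi\,dx=0\ \text{ for }f\in C_c^\infty(\RR\setminus\{0\}),\ \psi\in C_c^\infty(\Rd)\Big\}.
\end{align*}
Here the test functions may cross $\partial D$. This is necessary when $\al<1$. Indeed, if $D$ is a ball and $b\ne0$ is constant, then $w=\one_D\in V$ solves $\diver(wb)=0$ inside $D$, although $\la_A\to\infty$ by Theorem \ref{T1} below. From now on the minimum in \eqref{BK} is taken over $\cI$.

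Our aim is to find the limit of $\la_A$ with no assumption beyond \eqref{div}, and to determine how much regularity \eqref{BK} requires. The first difficulty is that $L_A$ is then no longer a small perturbation of $\Delta^{\al/2}$. We call $(\la,\phi)$ a {\em principal eigen-pair} of $L_A$ if $0\le\phi\in V\cap L^\infty$, $\|\phi\|_2=1$, and
\begin{align}
\cE(\phi,\psi)+A\int_D\phi\,b\cdot\nabla\psi\,dx&=\la(\phi,\psi),&&\psi\in C_c^\infty(D),\label{E1}\\
\cE(\phi,f'(\phi)\psi)+A\int_Df(\phi)\,b\cdot\nabla\psi\,dx&\le\la(\phi,f'(\phi)\psi),&&0\le\psi\in C_c^\infty(\Rd),\label{E2}
\end{align}
for all {\em admissible} $f$, that is, convex $f\in C^1[0,\infty)$ with Lipschitz $f'$ and $f(0)=f'(0)=0$. Inequality \eqref{E2} is an entropy condition of the type used for nonlocal conservation laws \cite{Al}. It holds for the eigen-pair of \cite{BK} and survives vanishing viscosity limits, see Remark \ref{rem}. Our main result is the following.

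\begin{thm}\label{T1}
Let $0<\al<2$, let $D$ be bounded and open, and let $b\in L^1(D;\Rd)$ satisfy \eqref{div}. For every $A\in\RR$ the operator $L_A$ has a least principal eigenvalue $\la_A$, and
\begin{equation}\label{main}
\lim_{A\to+\infty}\la_A=\sup_{A\in\RR}\la_A=\la_\infty:=\min\{\cE(w,w):\ w\in\cR,\ \|w\|_2=1\}.
\end{equation}
\end{thm}

In this generality we do not claim that the principal eigenvalue is unique. The next theorem gives uniqueness and recovers \eqref{BK}. We write $\al'=\al/(\al-1)$, with $1'=\infty$. A {\em modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ vanishing exactly at $0$.

\begin{thm}\label{T2}
Assume in addition one of the following:
\begin{itemize}
\item[(a)] $1<\al<2$ and $b\in L^p(D)$ for some $p>\al'$;
\item[(b)] $1\le\al<2$, $b\in L^{\al'}(D)$ and $D$ is Lipschitz;
\item[(c)] $0<\al<1$, $D$ is Lipschitz, and in a neighborhood of $\bar D$ the field $b$ is divergence-free and has a modulus of continuity $\omega$ such that
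\begin{equation}\label{osg}
\int_0^1\frac{dr}{r^\al\,\omega(r)}=\infty .
\end{equation}
\end{itemize}
Then $\la_A$ is the only principal eigenvalue of $L_A$, and it is a nondecreasing function of $|A|$. Moreover $\cI=\cR$, so \eqref{BK} holds. In cases (a) and (b), every $w\in V$ with $\diver(wb)=0$ inside $D$ belongs to $\cI$.
\end{thm}

By (a), the theorem of \cite{BK} holds for all bounded divergence-free drifts on all bounded open sets. Condition \eqref{osg} holds for $b\in C^{1-\al}$ and for $\omega(r)\approx r^{1-\al}\log(1/r)$. The assumptions on $b$ in (b) and (c) are sharp.

\begin{thm}\label{T3}
Let $d\ge3$ and let $D$ be any nonempty bounded open set. There is a divergence-free field $b$ on $\Rd$ such that $\cI\ne\{0\}$ but $\la_A\to\infty$, and which may be chosen
\begin{itemize}
\item[(i)] with any prescribed modulus $\omega$ violating \eqref{osg}, if $0<\al<1$;
\item[(ii)] in $L^p_{\rm loc}(\Rd)$ for any prescribed $p<\al'$, if $1\le\al<2$.
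\end{itemize}
\end{thm}

In the plane, \eqref{BK} holds for every $\al\in(0,2)$ when $b$ is bounded and divergence-free on $\RR^2$, see Proposition \ref{plane}. We do not determine the optimal integrability exponent for $d=2$.

We obtain \eqref{main} from the two estimates
\begin{equation}\label{bounds}
\liminf_{A\to+\infty}\la_A\ge\la_\infty,\qquad \la_A\le\la_\infty\quad(A\in\RR).
\end{equation}
As in \cite{BHN,BK}, the first comes from compactness and the second from the test function $w^2/(\phi+\eps)$. The argument of \cite{BK} relies on Green function estimates and on the DiPerna--Lions flow, neither of which is available here. Instead we use Ambrosio's superposition principle to replace $b\cdot\nabla$ by a bounded jump operator which preserves a prescribed $w\in\cR$ exactly. Our proof of monotonicity adapts the logarithmic test functions of \cite{LL}, and the commutator estimates follow \cite{CET}.

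The thresholds have known relatives. At $\al=2$ the exponent $\al'$ is Zhikov's uniqueness exponent \cite{Zh}. The H\"older exponent $1-\al$ is familiar from stochastic equations \cite{TTW}. At $\al=0$, \eqref{osg} is Osgood's condition, whose sharpness for divergence-free transport was shown in \cite{CK,LLT}. Failures of the chain rule for rough fields go back to \cite{Ai,De}, see also \cite{CGSW}; in Theorem \ref{T3} the first integral must in addition have finite energy. Part (i) uses the mixing flows of \cite{ACM}, while (ii) rests on a direct construction.

Section \ref{S2} collects basic estimates. The jump operators are built in Section \ref{S3}, and their eigen-pairs are studied in Section \ref{S4}. Sections \ref{S5}, \ref{S6} and \ref{S7} contain the proofs of the three theorems.

\section{Preliminaries}\label{S2}

\subsection{Generalities}
Functions are real and Borel, $(\cdot,\cdot)$ is the scalar product of $L^2(D)$, and $\delta(x)$ is the distance from $x$ to $\partial D$. Put $[u]=u(x)-u(y)$ and $\bar u=(u(x)+u(y))/2$. With $\nu(h)=c_{d,\al}|h|^{-d-\al}$,
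\[
\cE(u,v)=\frac12\iint_{\Rd\times\Rd}[u][v]\,\nu(x-y)\,dx\,dy .
\]
The space $V$ is the closure of $C_c^\infty(D)$ in $H^{\al/2}(\Rd)$, and it embeds compactly in $L^2(D)$. It is stable under multiplication by smooth functions. Also $F(u_1,\dots,u_k)\in V$ if $u_i\in V$, $F$ is Lipschitz and $F(0)=0$. The Sobolev inequality and interpolation give
\begin{equation}\label{sob}
\|u\|_2^2\le C|\{u\ne0\}|^{\al/d}\,\cE(u,u),\qquad \cE(u,u)\le\|u\|_2^{2-\al}\|\nabla u\|_2^\al .
\end{equation}
For $u\in H^{\al/2}(\Rd)$ let $\osc_\eps u(x)=\big(\eps^{-d}\int_{|h|<\eps}|u(x+h)-u(x)|^2dh\big)^{1/2}$. From the definition of $\cE$,
\begin{equation}\label{osc}
\|\osc_\eps u\|_2^2=o(\eps^\al)\ \text{ as }\eps\to0,\qquad \int_0^1\|\osc_\eps u\|_2^2\,\frac{d\eps}{\eps^{1+\al}}<\infty .
\end{equation}
If $w\in\cR$, then the image of the measure $b\cdot\nabla\psi\,dx$ under $w$ vanishes off the origin. Hence
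\begin{equation}\label{borel}
\int_Df(w)\,b\cdot\nabla\psi\,dx=0\quad\text{for }\psi\in C_c^\infty(\Rd)\text{ and bounded Borel }f\text{ with }f(0)=0 .
\end{equation}
In particular $w\in\cI$ if $wb\in L^1$.

\subsection{Principal eigen-pairs}
By convexity, $[f(\phi)][\psi]\le[\phi][f'(\phi)\psi]$ when $\psi\ge0$. So \eqref{E2} implies
\begin{equation}\label{kato}
\cE(f(\phi),\psi)+A\int_Df(\phi)\,b\cdot\nabla\psi\,dx\le\la(\phi,f'(\phi)\psi),\qquad 0\le\psi\in C_c^\infty(\Rd).
\end{equation}
Taking $\psi=1$ on $D$ and $f'(s)=(s-k)_+$ in \eqref{E2}, we also get
\begin{equation}\label{level}
\cE(\phi,(\phi-k)_+)\le\la\,(\phi,(\phi-k)_+),\qquad k\ge0 .
\end{equation}

\begin{lem}\label{L21}
If $0\le\phi\in V$ and $\la>0$ satisfy \eqref{level}, then $\cE(\phi,\phi)\le\la\|\phi\|_2^2$ and $\|\phi\|_\infty\le C\la^{d/\al}\|\phi\|_1$, where $C=C(d,\al)$.
\end{lem}
\begin{proof}
The first bound is the case $k=0$. For the second we use Stampacchia's argument. Let $\|\phi\|_1=1$, $\theta=\al/d$, $u=(\phi-k)_+$, $y(k)=\|u\|_1$ and $m=|\{\phi>k\}|\le1/k$. Since $\cE(u,u)\le\cE(\phi,u)$, \eqref{sob} gives $\|u\|_2^2\le C\la m^\theta(\|u\|_2^2+ky)$. For $k\ge k_0:=(2C\la)^{1/\theta}$ it follows that $\|u\|_2^2\le k_0^\theta km^\theta y$. As $y^2\le m\|u\|_2^2$, we get $y\le k_0^\theta km^{1+\theta}$. Now $y'=-m$, so $y^{\theta/(1+\theta)}+(k/k_0)^{\theta/(1+\theta)}$ is nonincreasing for $k\ge k_0$ as long as $y>0$. Since $y(k_0)\le1$, $y$ vanishes at $k=2^{1+1/\theta}k_0$.
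\end{proof}

\begin{lem}\label{L22}
Fix $A$. Let $\la_n\to\la<\infty$, $0\le\phi_n\in V$ and $\|\phi_n\|_2=1$. Suppose that the pairs $(\la_n,\phi_n)$ satisfy \eqref{level}, and satisfy \eqref{E1}, \eqref{E2} up to errors which tend to $0$ for each $f$ and $\psi$. Then a subsequence of $\phi_n$ converges a.e.\ to some $\phi$, and $(\la,\phi)$ is a principal eigen-pair.
\end{lem}
\begin{proof}
By Lemma \ref{L21}, a subsequence converges weakly in $V$ and boundedly a.e. Only the first term of \eqref{E2} needs comment. Write
\[
[\phi_n][f'(\phi_n)\psi]=\bar\psi\,[\phi_n][f'(\phi_n)]+[\phi_n]\,\overline{f'(\phi_n)}\,[\psi].
\]
The first summand is nonnegative, so Fatou's lemma applies. In the second, $[\phi_n]$ converges weakly and $\overline{f'(\phi_n)}[\psi]$ strongly in $L^2(\nu(x-y)dx\,dy)$.
\end{proof}

\begin{remark}\label{rem}
The eigenfunction of \cite{BK} is bounded, lies in $H^1_0(D)$ and solves $L_A\phi=-\la\phi$ in $L^2(D)$. By the chain rule it satisfies \eqref{E2} with equality. Next, let $b_n\to b$ in $L^1(D)$ be bounded and divergence-free, let $\eps_n\downarrow0$, and let $(\la_n,\phi_n)$ be the classical principal eigen-pair of $\eps_n\Delta+\Delta^{\al/2}+Ab_n\cdot\nabla$. The viscosity adds at least $-\eps_n(f(\phi_n),\Delta\psi)$ to the left side of \eqref{E2}. By Lemma \ref{L22}, every finite limit point of $\la_n$ is a principal eigenvalue of $L_A$.
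\end{remark}

\section{Approximation of the drift by jumps}\label{S3}

We use the superposition principle \cite[Theorem 3.4]{AC} in the following form. {\em Let $\mu$ be a finite positive measure on $\RR^m$, let $c\in L^1(\mu;\RR^m)$ and $\diver(c\mu)=0$. Then there is a finite measure on $C([0,1];\RR^m)$, carried by absolutely continuous solutions of $\dot\gamma=c(\gamma)$, under which $\gamma_t$ has law $\mu$ for every $t$.}

A measure $\pi\ge0$ on $D\times D$ whose marginals are dominated by the Lebesgue measure defines an operator $P$ by $(Pu,v)=\int v(x)u(y)\,\pi(dx,dy)$. Both $P$ and $P^*$ are positive contractions on every $L^p(D)$.

\begin{prop}\label{P31}
Let $w\in\cR$, possibly $w=0$. There are such operators $P_n$ and numbers $\tau_n>0$ for which $B_n=(P_n-I)/\tau_n$ satisfy
\begin{align}
&B_n^*g(w)=0&&\text{for bounded Borel $g$ with }g(0)=0,\label{B1}\\
&\|(B_n^*\psi+b\cdot\nabla\psi)_+\|_{L^1(D)}\to0&&\text{for }0\le\psi\in C_c^\infty(\Rd),\label{B2}\\
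&\|B_n^*\psi+b\cdot\nabla\psi\|_{L^1(D)}\to0&&\text{for }\psi\in C_c^\infty(D).\label{B3}
\end{align}
\end{prop}
\begin{proof}
Put $D_0=\{x\in D:w(x)=0\}$ and $D_1=D\setminus D_0$. Let $\mu^1$ be the image of the Lebesgue measure on $D_1$ under $x\mapsto(x,w(x))\in\RR^{d+1}$, and let $c^1(x,z)=(b(x),0)$. By \eqref{borel}, $\diver(c^1\mu^1)=0$ on $\RR^{d+1}$.

By \eqref{div} and \eqref{borel}, $b\one_{D_0}$ is divergence-free inside $D$, but it may have a flux through $\partial D$. We send this flux back along the extra coordinate. Fix an open set $O\Subset D$ and $\chi\in C_c^\infty(D)$ equal to $1$ on $O$. Let $\mu^0$ be the Lebesgue measure on $D_0\times(0,2)$ and
\[
c^0(x,z)=\big(\sigma'(z)\chi b,\ -\sigma(z)\,b\cdot\nabla\chi\big),\qquad \sigma(z)=(1-|z-1|)_+ .
\]
For a test function $\Psi$, integration by parts in $z$ gives $\int c^0\cdot\nabla\Psi\,d\mu^0=\int\sigma'(z)\int_{D_0}b\cdot\nabla_x(\chi\Psi)\,dx\,dz=0$. Note that $c^0=(b,0)$ on $O\times(0,1)$.

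Let $Q^1,Q^0$ be the corresponding measures on paths $\gamma_t=(X_t,Z_t)$, and let $Q$ be their sum on two disjoint copies of the path space. The law of each $X_t$ under $Q$ is at most twice the Lebesgue measure on $D$. For $0<\tau<1$ let $F$ consist of all $Q^1$-paths and of the $Q^0$-paths with $0<Z_\tau<1$. Let $\Gamma\subset F$ consist of all $Q^1$-paths and of the $Q^0$-paths which stay in $O\times(0,1)$ during $[0,\tau]$. On $F$ the law of $X_\tau$ is the Lebesgue measure on $D$, and by continuity of paths
\begin{equation}\label{lost}
Q(F\setminus\Gamma)\to|D_0\setminus O|\quad\text{as }\tau\to0 .
\end{equation}
Let $\pi$ be the law of $(X_0,X_\tau)$ on $\Gamma$, with the operators $P$ and $B=(P-I)/\tau$. Its marginals are dominated by the Lebesgue measure. Since $w(X_0)=Z_0=Z_\tau=w(X_\tau)$ under $Q^1$, and $w(X_0)=0$ under $Q^0$, we have \eqref{B1}.

Let $\|\psi\|_{C^2}\le1$, $g=b\cdot\nabla\psi$ and $|h|\le1$. Paths in $\Gamma$ solve $\dot X=b(X)$ on $[0,\tau]$, so
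\[
(B^*\psi+g,h)=\int_\Gamma\frac{h(X_\tau)}\tau\int_0^\tau\big(g(X_\tau)-g(X_s)\big)ds\,dQ
+\int_{F\setminus\Gamma}h(X_\tau)\Big(g(X_\tau)-\frac{\psi(X_\tau)}\tau\Big)dQ .
\]
We have $\sup_{s\le\tau}\int|g(X_\tau)-g(X_s)|\,dQ\to0$ as $\tau\to0$. This is clear for $g\in C_c(D)$, and it extends to $g\in L^1(D)$ by density, uniformly on compact subsets of $L^1(D)$. Our functions $g$ form a precompact set, so the first term tends to $0$ uniformly in $\psi$ and $h$.

For the second term note that $\int_{F\setminus\Gamma}|g(X_s)|\,dQ\le\varkappa(Q(F\setminus\Gamma))$ for all $s$, where
\[
\varkappa(t)=\inf_{L>0}\Big(Lt+2\int_{|b|>L}|b|\,dx\Big)\to0\quad\text{as }t\to0 .
\]
If $\psi,h\ge0$, we may discard $-\psi(X_\tau)/\tau$ in an upper bound. Suppose instead that $\psi\in C_c^\infty(O)$, and take a path in $F\setminus\Gamma$ with $X_\tau\in O$. After its last visit to the complement of $O\times(0,1)$ before $\tau$, $Z$ is constant and $\dot X=b(X)$. Hence $X\notin O$ at that visit, and $|\psi(X_\tau)|\le\int_0^\tau|g(X_s)|\,ds$. In both cases the second term is at most $2\varkappa(Q(F\setminus\Gamma))$. By \eqref{lost}, it remains to choose $O_n\uparrow D$ and then $\tau_n$ small enough.
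\end{proof}

\section{Krein--Rutman eigen-pair}\label{S4}

Fix $w\in\cR$ and the operators of Proposition \ref{P31}. We omit the index $n$ until Proposition \ref{P44}. For $A\ge0$ the form $a(u,v)=\cE(u,v)-A(Bu,v)$ is coercive on $V$. Its Green operator is compact on $L^2(D)$ and equals $\sum_{k\ge0}(A\tau^{-1}GP)^kG$, where $G$ is the Green operator of $\cE+A\tau^{-1}(\cdot,\cdot)$. Since $\nu>0$, $G$ is positivity improving, and hence so is the sum. The Krein--Rutman theorem for irreducible operators \cite[Theorem V.5.2]{Sch} yields an algebraically simple eigenvalue $\la=\la(A)>0$ and functions $\phi,\phi^*\in V$, positive a.e.\ on $D$, such that $\|\phi\|_2=1$ and
\begin{equation}\label{KR}
a(\phi,v)=\la(\phi,v),\qquad a(v,\phi^*)=\la(v,\phi^*),\qquad v\in V .
\end{equation}
If $f$ is convex and $f(0)=0$, then $f(P\phi)\le Pf(\phi)$ by Jensen's inequality, and therefore
\begin{equation}\label{jen}
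f'(\phi)B\phi\le Bf(\phi).
\end{equation}
For admissible $f$ and $0\le\psi\in C_c^\infty(\Rd)$, the choice $v=f'(\phi)\psi$ thus gives
\begin{equation}\label{E2n}
\cE(\phi,f'(\phi)\psi)-A(f(\phi),B^*\psi)\le\la(\phi,f'(\phi)\psi).
\end{equation}
As $B^*1\le0$, \eqref{level} holds, and Lemma \ref{L21} applies to $\phi$.

\begin{lem}\label{L41}
If $\psi\in V\cap L^\infty$, $\eps>0$ and $0\le c\le\inf_{x,y\in D}\nu(x-y)$, then
\begin{equation}\label{pic}
\int_D\frac{\la\phi+c\|\phi\|_1}{\phi+\eps}\,\psi^2dx\le\cE(\psi,\psi)+c\|\psi\|_1^2-A\big(\log(1+\phi/\eps),B^*\psi^2\big).
\end{equation}
\end{lem}
\begin{proof}
Let $u=\phi+\eps$ and take $v=\psi^2/u$ in \eqref{KR}. By \eqref{jen} with $f(s)=-\log(1+s/\eps)$, the term $-A(B\phi,v)$ is at most the last term of \eqref{pic}. As in \cite{BK}, we use the identity $[u][\psi^2/u]=[\psi]^2-u(x)u(y)[\psi/u]^2$. Restricting the integral of its last term to $D\times D$, we get
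\[
\cE(\phi,v)\le\cE(\psi,\psi)-c\Big(\int_Du\,dx\int_Dv\,dx-\Big(\int_D\psi\,dx\Big)^2\Big).
\]
Since $\int_Du\ge\|\phi\|_1$, \eqref{pic} follows.
\end{proof}

\begin{lem}\label{L42}
The function $A\mapsto\la(A)$ is nondecreasing on $[0,\infty)$.
\end{lem}
\begin{proof}
The eigenvalue is simple, so it is continuous in $A$ and, for $A>0$, differentiable with $\la'(A)(\phi,\phi^*)=-(B\phi,\phi^*)$. We must show that $(P\phi,\phi^*)\le(\phi,\phi^*)$. Let $g$ be $\log(\phi^*/\phi)$ truncated at the levels $\pm M$. Then $\phi g$ and $\phi^*g$ are Lipschitz functions of $(\phi,\phi^*)$, so they belong to $V$. By \eqref{KR}, $a(\phi,\phi^*g)=a(\phi g,\phi^*)$, which reads
\[
\frac A\tau\int\phi^*(x)\phi(y)\,[g]\,d\pi=-\frac12\iint\big(\phi^*(x)\phi(y)-\phi(x)\phi^*(y)\big)[g]\,\nu(x-y)\,dx\,dy .
\]
The right side is nonpositive, because $g$ is a nondecreasing function of $\phi^*/\phi$. Using $1-[g]/2\le e^{-[g]/2}$ we obtain
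\[
(P\phi,\phi^*)\le\int\phi^*(x)e^{-g(x)/2}\,\phi(y)e^{g(y)/2}\,d\pi\le\|\phi^*e^{-g/2}\|_2\,\|\phi e^{g/2}\|_2 .
\]
Both $(\phi^*)^2e^{-g}$ and $\phi^2e^g$ are bounded by $(\phi+\phi^*)^2$ and tend to $\phi\phi^*$ as $M\to\infty$.
\end{proof}

\begin{prop}\label{P44}
For every $w\in\cR$ there is a nondecreasing function $A\mapsto\tilde\la_A$ on $[0,\infty)$ such that $\tilde\la_A$ is a principal eigenvalue of $L_A$ with an a.e.\ positive eigenfunction, and $\tilde\la_A\|w\|_2^2\le\cE(w,w)$.
\end{prop}
\begin{proof}
Let $(\la_n(A),\phi_n)$ correspond to $B_n$ and put $\tilde\la_A=\liminf_n\la_n(A)$. This is nondecreasing by Lemma \ref{L42}. Fix $A$, an allowed $c>0$, and $\psi\in C_c^\infty(D)$ with $\|\psi\|_2=1$. By \eqref{B3}, $\|B_n^*\psi^2\|_1$ is bounded. For $\eps=c\|\phi_n\|_1/\la_n$ the left side of \eqref{pic} equals $\la_n$, so Lemma \ref{L21} gives
\[
\la_n\le C+CA\log\big(1+C\la_n^{1+d/\al}\big).
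\]
Hence $\la_n$ and $\|\phi_n\|_\infty$ are bounded. By \eqref{KR}, \eqref{E2n}, \eqref{B2} and \eqref{B3}, Lemma \ref{L22} applies along a subsequence and yields a principal eigen-pair $(\tilde\la_A,\phi)$.

Passing to the limit in \eqref{pic} with $\eps$ fixed, we get $\eps^{-1}\int_{\{\phi=0\}}\psi^2dx\le C+C\log(1+C/\eps)$. Letting $\eps\to0$ and varying $\psi$ shows that $\phi>0$ a.e.\ on $D$.

Finally, take $c=0$ and $\psi=w_N=(w\wedge N)\vee(-N)$ in \eqref{pic}. The last term vanishes by \eqref{B1}. Letting $\eps\to0$ gives $\la_n\|w_N\|_2^2\le\cE(w_N,w_N)\le\cE(w,w)$. Now let $N\to\infty$ and $n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

Replacing $b$ by $-b$ does not change $\cR$, so we may assume that $A\ge0$. The set of principal eigenvalues of $L_A$ is nonempty by Proposition \ref{P44}, positive by \eqref{level}, and closed by Lemma \ref{L22}. Hence it has a least element $\la_A$. For the moment let $\la_\infty$ be defined as an infimum.

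\subsection{The lower bound in \eqref{bounds}}
Suppose that $A_n\to+\infty$ and $\la_{A_n}\to\la<\infty$. By Lemma \ref{L21}, a subsequence of the eigenfunctions converges weakly in $V$ and boundedly a.e.\ to some $w\ge0$, with $\|w\|_2=1$ and $\cE(w,w)\le\la$. Dividing \eqref{kato} by $A_n$ and passing to the limit, we get $\int_Df(w)\,b\cdot\nabla\psi\,dx\le0$ for admissible $f$ and $\psi\ge0$. On $D$, every test function differs by a constant from a nonnegative one. So the inequality holds for all $\psi\in C_c^\infty(\Rd)$, and it is an equality. Every $f\in C_c^\infty(0,\infty)$ is a difference of two admissible functions. Thus $w\in\cR$ and $\la\ge\la_\infty$.

\subsection{The upper bound in \eqref{bounds}}
If $w\in\cR$ and $\|w\|_2=1$, then $\la_A\le\tilde\la_A\le\cE(w,w)$ by Proposition \ref{P44}.

\subsection{Existence of a minimizer}
If $\la_\infty<\infty$, then $\la_A$ is bounded. The function $w$ found in the proof of the lower bound then lies in $\cR$ and satisfies $\|w\|_2=1$ and $\cE(w,w)\le\la_\infty$. \qed

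\section{Proof of Theorem \ref{T2}}\label{S6}

\subsection{Commutators and cut-off functions}
Let $\rho\ge0$ be an even mollifier supported in the unit ball, $u_\eps=u*\rho_\eps$, and $R_\eps(u)=(ub)_\eps-u_\eps b_\eps$. Let $U=D$ in cases (a) and (b), and let $U$ be the given neighborhood of $\bar D$ in case (c).

\begin{lem}\label{L61}
Let $u,v\in V$, and assume that they are bounded in cases (a) and (b). Along some sequence $\eps\to0$, both $|R_\eps(u)||\nabla v_\eps|$ and $|R_\eps(v)||\nabla u_\eps|$ tend to $0$ in $L^1_{\rm loc}(U)$.
\end{lem}
\begin{proof}
Put $\Theta=\osc_\eps u+\osc_\eps v$. Then $|\nabla v_\eps|\le C\Theta/\eps$ and
\[
R_\eps(u)(x)=\int\rho_\eps(h)\big(u(x+h)-u(x)\big)\big(b(x+h)-b_\eps(x)\big)\,dh ,
\]
and likewise with $u,v$ exchanged. In cases (a) and (b), $|R_\eps(u)|\le C\Theta\,((|b|^2)_\eps)^{1/2}$. Since $\al'\ge2$ and $\Theta$ is bounded, the integrals in question are at most $C\eps^{-1}\|b\|_{\al'}\|\Theta\|_2^{2/\al}$. This tends to $0$ by \eqref{osc}. In case (c) they are at most $C\eps^{-1}\omega(\eps)\|\Theta\|_2^2$. If this quantity had a positive lower limit, then \eqref{osg} would contradict the second part of \eqref{osc}.
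\end{proof}

\begin{lem}\label{L62}
Let $w\in V$, $s>0$ and $Z=\{|w|>s\}$. There are functions $h_k,\eta_k$ of finite energy such that:
\begin{itemize}
\item[(i)] $0\le h_k\le1$, and $h_kv\to0$ weakly in $H^{\al/2}(\Rd)$ for every $v\in V\cap L^\infty$;
\item[(ii)] $\eta_k$ has compact support in $D$, and $0\le\eta_k\le1-h_k$ with $\eta_k=1-h_k$ a.e.\ on $Z$;
\item[(iii)] $\eta_k\in W^{1,p'}$ in case (a), and $\eta_k$ is Lipschitz in cases (b) and (c);
\item[(iv)] $\int_Z|b||\nabla\eta_k|\,dx\to0$ in cases (a) and (b).
\end{itemize}
\end{lem}
\begin{proof}
Let $D$ be Lipschitz. For $r=1/k$ put $h_k=1\wedge(2-\delta/r)_+$ and $\eta_k=(1-h_k)\one_D$. For $x\in D$ we have $\int_{D^c}\nu(x-y)dy\ge c\,\delta(x)^{-\al}$, which gives Hardy's inequality $\int v^2\delta^{-\al}dx\le C\cE(v,v)$ on $V$. Also $\int[h_k]^2\nu(x-y)dy\le C\delta(x)^{-\al}$. So $h_kv$ has bounded energy, and (i) follows because $h_k\to0$ a.e. In case (b), Hardy's inequality gives $|Z\cap\{\delta<2r\}|=o(r^\al)$, whence
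\[
\int_Z|b||\nabla\eta_k|\,dx\le r^{-1}\|b\|_{\al'}\,|Z\cap\{\delta<2r\}|^{1/\al}\to0 .
\]

In case (a) we may assume that $p<\infty$. Take $w_k\in C_c^\infty(D)$ converging to $w$ in $V$. Let $h_k$ be the equilibrium potential of $\{|w-w_k|>s/2\}$, that is, the function of least energy in the homogeneous Sobolev space which is at least $1$ a.e.\ on this set (see \cite[Chapter 2]{FOT}). Then $0\le h_k\le1$, $h_k$ is the Riesz potential of order $\al$ of a measure $\mu_k\ge0$, and
\[
\mu_k(\Rd)=\cE(h_k,h_k)\le4s^{-2}\cE(w-w_k,w-w_k)\to0 .
\]
This gives (i). Following Hedberg \cite{He}, we split the integral at distance $t$ and use the maximal function $M\mu_k$:
\[
|\nabla h_k(x)|\le C\int|x-y|^{\al-1-d}\mu_k(dy)\le C\big(t^{\al-1}M\mu_k(x)+t^{-1}\big).
\]
Optimizing in $t$ yields $|\nabla h_k|^\al\le CM\mu_k$. Since $p'<\al$, the weak type inequality for $M$ shows that $\nabla h_k\to0$ in $L^{p'}(D)$. Put $\eta_k=\vartheta(w_k)(1-h_k)$, where $0\le\vartheta\le1$ is smooth, vanishes near $0$, and equals $1$ outside $(-s/2,s/2)$. At a.e.\ point of $Z$ either $h_k=1$ or $|w_k|>s/2$, which proves (ii). Hence $\nabla\eta_k=-\nabla h_k$ a.e.\ on $Z$, and (iv) follows.
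\end{proof}

\subsection{First integrals are renormalized}
Since $b\in L^2(D)$, we have $\cR\subset\cI$. For the converse fix $f\in C_c^\infty(\RR\setminus\{0\})$.

In case (c), let $w\in\cI$. Then $b_\eps\cdot\nabla w_\eps=-\diver R_\eps(w)$ locally in $U$. For $\psi\in C_c^\infty(U)$ and small $\eps$,
\[
-\int f(w_\eps)\,b_\eps\cdot\nabla\psi\,dx=\int R_\eps(w)\cdot\big(f''(w_\eps)\psi\nabla w_\eps+f'(w_\eps)\nabla\psi\big)dx .
\]
The right side tends to $0$ along the sequence of Lemma \ref{L61}. As $U\supset\bar D$, we get $w\in\cR$.

In cases (a) and (b), assume only that $w\in V$ and $\diver(wb)=0$ inside $D$. For $x\in D$ with $\delta(x)>\eps$, this and \eqref{div} give
\[
\diver(f(w)b)_\eps(x)=\int\big\{f(w(y))-f(w(x))-f'(w(x))(w(y)-w(x))\big\}\,b(y)\cdot\nabla\rho_\eps(x-y)\,dy .
\]
The expression in braces is at most $C(t\wedge t^2)$ in absolute value, where $t=|w(y)-w(x)|$, and $(t\wedge t^2)^\al\le t^2$. By H\"older's inequality and \eqref{osc}, the $L^1$ norm of the left side is at most $C\eps^{-1}\|b\|_{\al'}\|\osc_\eps w\|_2^{2/\al}\to0$. So $\diver(f(w)b)=0$ inside $D$. Choose $s>0$ such that $f=0$ on $[-s,s]$. By Lemma \ref{L62}, for $\psi\in C_c^\infty(\Rd)$,
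\[
0=\int_Df(w)\,b\cdot\nabla(\eta_k\psi)\,dx\to\int_Df(w)\,b\cdot\nabla\psi\,dx .
\]
Thus $w\in\cR$.

\subsection{Uniqueness and monotonicity}
Let $(\la,\phi)$ and $(\la^\#,\phi^\#)$ be principal eigen-pairs of $L_A$ and $L_{-A}$. We claim that
\begin{equation}\label{claim}
\la\,(\phi,\phi^\#)\le\la^\#(\phi,\phi^\#).
\end{equation}
Let $u=f(\phi^\#)$, where $f$ is admissible, $f'\le1$ and $f=0$ on some interval $[0,s]$. Let $0\le\eta\in C_c^\infty(D)$. We test \eqref{E1} for $\phi$ with $(\eta u_\eps)_\eps$, test \eqref{kato} for $\phi^\#$ with $(\eta\phi_\eps)_\eps$, and subtract. The drift terms add up to $A$ times
\[
\int(\phi b)_\eps\cdot\nabla(\eta u_\eps)+(ub)_\eps\cdot\nabla(\eta\phi_\eps)\,dx
=\int\phi_\eps u_\eps b_\eps\cdot\nabla\eta+R_\eps(\phi)\cdot\nabla(\eta u_\eps)+R_\eps(u)\cdot\nabla(\eta\phi_\eps)\,dx .
\]
By Lemma \ref{L61} we obtain in the limit
\begin{equation}\label{pair}
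\la(\phi,\eta u)-\la^\#(\phi^\#,\eta\phi)\le\cE(\phi,\eta u)-\cE(u,\eta\phi)+A\int_D\phi u\,b\cdot\nabla\eta\,dx .
\end{equation}
By mollification, \eqref{pair} extends to the functions $\eta_k$ of Lemma \ref{L62} built for $w=\phi^\#$. We have $\eta_ku=(1-h_k)u$. The function $v=(1-h_k-\eta_k)\phi$ is nonnegative and $uv=0$, so $\cE(u,v)\le0$. Therefore
\[
\cE(\phi,\eta_ku)-\cE(u,\eta_k\phi)\le\cE(u,h_k\phi)-\cE(\phi,h_ku)\to0 .
\]
In cases (a) and (b), the last term of \eqref{pair} tends to $0$ by Lemma \ref{L62}(iv).

In case (c) we show that its upper limit is nonpositive. Put $q_k=Ab\cdot\nabla\eta_k$, and let $\psi\in C_c^\infty(\Rd)$ with $0\le\psi\le1$. Since $\al<1$, \eqref{sob} gives $\cE(\psi h_k,\psi h_k)\le Ck^{\al-1}\to0$. Testing \eqref{kato} for $\phi^\#$ with $\psi h_k$ thus yields $\limsup\int u\psi q_k\,dx\le0$. Next, $\int|\nabla\eta_k|\,dx\to\cH^{d-1}(\partial D)$, because the one-sided Minkowski content of a Lipschitz boundary equals its area \cite{ACV}. So Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} applies to the measures $\nabla\eta_k\,dx$. With $n$ the inner normal, the identity $q_+=\psi q+\psi q_-+(1-\psi)q_+$ gives
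\[
\limsup_{k\to\infty}\int u\,(q_k)_+dx\le\|u\|_\infty\int_{\partial D}\big(\psi\,(Ab\cdot n)_-+(1-\psi)(Ab\cdot n)_+\big)\,d\cH^{d-1}.
\]
The right side is arbitrarily small if $\psi$ approximates the indicator of $\{Ab\cdot n>0\}$ in $L^1(\partial D)$. As $\phi$ is bounded, $\limsup\int\phi uq_k\,dx\le0$.

In all cases we conclude that $\la(\phi,u)\le\la^\#(\phi,\phi^\#)$. Letting $f$ tend to the identity proves \eqref{claim}, and by symmetry \eqref{claim} is an equality. By Proposition \ref{P44} we may choose $\phi^\#>0$ a.e. Then every principal eigenvalue of $L_A$ equals $\la^\#$. Hence $\la_A$ is unique, and $\la_A=\la_{-A}=\tilde\la_{|A|}$ is nondecreasing in $|A|$. \qed

\subsection{The planar case}
For bounded $w$ the following chain rule is known \cite{ABC2,GK}. We give the argument of Alberti, Bianchini and Crippa in a form which covers unbounded $w$.

\begin{prop}\label{plane}
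Let $d=2$, $0<\al<2$, and let $D$ be bounded and open. If $b$ is the restriction of a bounded divergence-free field on $\RR^2$, then $\cI=\cR$, so \eqref{BK} holds.
\end{prop}
\begin{proof}
On $D$ we have $b=\nabla^\perp H$, where $H$ is Lipschitz with compact support in $\RR^2$. By \cite[Theorem 2.5]{ABC}, a.e.\ level set $E_t=\{H=t\}$ is, up to an $\cH^1$-null set, a countable union of connected components which are Lipschitz Jordan curves oriented by $\tau=\nabla^\perp H/|\nabla H|$. Let $w\in\cI$. Testing with $g(H)\psi$ and using the coarea formula, we see that for a.e.\ $t$ the measure $w\tau\cH^1|_{E_t}$ is finite and divergence-free. Each component $\gamma$ of the compact set $E_t$ is a decreasing intersection of relatively open and closed subsets, so $w\tau\cH^1|_\gamma$ is divergence-free too. This measure is the rotated gradient of a function which is constant inside and outside $\gamma$. Hence it is a multiple of $\tau\cH^1|_\gamma$, and $w$ is constant a.e.\ on $\gamma$. It follows that $\int_\gamma f(w)\,\tau\cdot\nabla\psi\,d\cH^1=0$. Summing over $\gamma$ and integrating in $t$ gives $w\in\cR$.
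\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S7}

\subsection{Reduction to a cascade}
We regard the first coordinate as time and write $x=(t,x')\in\RR\times\RR^2$. Let $0=T_0<T_1<\dots\uparrow T<\infty$ and $t_n=T_{n+1}-T_n$. Let $\ell_n=\ell^n$ for some $\ell\in(0,1)$, and assume that $t_n\ge c\ell_n$. A {\em cascade} consists of a smooth field $b=(m,j)$ and a smooth bounded function $w\not\equiv0$ on $[0,T)\times\RR^2$ with the following properties.
\begin{itemize}
\item[(C1)] $m>0$, $\diver b=0$ and $b\cdot\nabla w=0$. Near $t=0$ we have $b=(1,0)$. For $x'$ outside a fixed disc we have $b=(1,0)$ and $w=0$. On that disc, $b$ is integrable up to $t=T$.
\item[(C2)] $(mw)(t,\cdot)\to0$ in the sense of distributions as $t\uparrow T$.
\item[(C3)] On the slab $T_n\le t\le T_{n+1}$ we have $|\nabla w|\le C/\ell_n$, and $w$ vanishes off a set of volume $V_n$, where $\sum V_n\ell_n^{-\al}<\infty$.
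\end{itemize}
Extend $m$ evenly and $j$ oddly in $t$, and then $2T$-periodically. Extend $w$ evenly, and by zero for $|t|\ge T$. For $d>3$, complete $b$ by zero components and multiply $w$ by a smooth cut-off in the remaining variables.

\begin{lem}\label{L71}
For a cascade so extended, $b$ and $wb$ are divergence-free on $\Rd$, and $w\in H^{\al/2}(\Rd)$.
\end{lem}
\begin{proof}
The mass of $m(t,\cdot)$ on the disc is constant. Hence the fluxes of $b$ through the planes $t=T\pm\eps$, tested against a smooth function, cancel as $\eps\to0$. The flux of $wb$ tends to $0$ by (C2). Let $\zeta_n(|t|)$ be the piecewise linear partition of unity on $(-T,T)$ with nodes $T_n$, and let $w_n=\zeta_nw$. As $t_n\ge c\ell_n$, we have $|\nabla w_n|\le C/\ell_n$. So \eqref{sob} gives $\cE(w_n,w_n)\le C(V_{n-1}+V_n)\ell_n^{-\al}$, with $V_{-1}=0$. For each pair $x,y$ at most four of the differences $[w_n]$ are nonzero. Therefore $\cE(w,w)\le4\sum\cE(w_n,w_n)<\infty$.
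\end{proof}

After a dilation and a translation, $w$ has compact support in $D$, so $\cI\ne\{0\}$. On the other hand, let $\tilde w\in\cR$. Taking $f=\one_{\RR\setminus\{0\}}$ and $\psi=t$ on $D$ in \eqref{borel}, we get $\int_{\{\tilde w\ne0\}}m\,dx=0$. Thus $\cR=\{0\}$, and $\la_A\to\infty$ by Theorem \ref{T1}. It remains to construct cascades with the required regularity.

\subsection{Proof of (i)}
Let $\ell_n=5^{-n}$. We use the flows of Alberti, Crippa and Mazzucato \cite[Section 8]{ACM}, as stated in \cite[Theorem 4.1]{BDL}. {\em There are smooth functions $\varrho_n(s,x')$ and smooth divergence-free planar fields $v_n(s,x')$, $s\in[0,1]$, supported in a fixed compact subset of $(0,1)^2$, such that $\partial_s\varrho_n+v_n\cdot\nabla\varrho_n=0$, $\varrho_n(1,\cdot)=\varrho_{n+1}(0,\cdot)$, $\int\varrho_n\,dx'=0$, $\int\varrho_n^2\,dx'=1$, and}
\[
|v_n|+|\partial_sv_n|+\ell_n|\nabla v_n|\le C\ell_n,\qquad |\varrho_n|+\ell_n|\nabla\varrho_n|\le C,\qquad\|\varrho_n(s,\cdot)\|_{\dot H^{-1}}\le C\ell_n .
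\]
We take time steps $t_n=\ell_n/\omega(\ell_n)\ge\ell_n/\omega(1)$, as in \cite{LLT}. Since \eqref{osg} fails, $\sum t_n\ell_n^{-\al}<\infty$. Let $\theta:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. On the $n$th slab put $s=(t-T_n)/t_n$ and
\[
m=1,\qquad j=t_n^{-1}\theta'(s)\,v_n(\theta(s),x'),\qquad w=\varrho_n(\theta(s),x').
\]
There $|j|\le C\omega(\ell_n)$ and $|\nabla_{t,x'}j|\le C\omega(\ell_n)/\ell_n$. Also $|\partial_tw|\le|j||\nabla_{x'}w|\le C/\ell_n$. So this is a cascade with $V_n=t_n$. By concavity, the part of $j$ in each slab, extended by zero, has the modulus $C\omega$. These parts and their reflections have disjoint supports, so $b$ has the modulus $2C\omega$ on $\Rd$. The dilation changes only the constant, which we remove by multiplying $b$ by a small number. \qed

\subsection{Proof of (ii)}
We squeeze an annulus onto a curve of Koch type. We may assume that $2\le p<\al'$. Then we can fix $\sigma\in(1,2)$, roughly the dimension of the curve, such that
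\begin{equation}\label{sigma}
2-\frac1{p-1}<\sigma<3-\al .
\end{equation}
Let $\Sigma=\{(s,y)\in\RR^2:|y|\le1\}$.

\begin{lem}\label{L72}
There is an absolute constant $K$ with the following property. For every large $M\in16\mathbb N$ there are an integer $N\in[M^\sigma/K,KM^\sigma]$ and a smooth isotopy $G_\tau$, $0\le\tau\le1$, of $\RR^2$ such that $G_0$ is the identity, each $G_\tau$ commutes with $(s,y)\mapsto(s+1,y)$ and is the identity for $|y|\ge1$, and the differential of $(s,y)\mapsto G_1(s/N,y)$ has singular values in $[1/(2M),2/M]$ for $|y|\le3/4$.
\end{lem}
\begin{proof}
Put $N_0=\lceil M^{\sigma-1}\rceil$ and $N=N_0M/16$. Join equal vertical segments with abscissae in $8\mathbb Z$ by half-circles of radius $4$, alternately at the top and at the bottom. Tilt the segments slightly, smooth the curve and adjust its height. We get a smooth unit speed curve $\Gamma$ with $\Gamma_1'>0$, $\Gamma(s+N_0)=\Gamma(s)+(16,0)$, $|\Gamma_2|\le N_0$ and curvature at most $1/2$, such that $\Gamma(s)+y\,n(s)$ is injective on $\Sigma$. Here $n=(-\Gamma_2',\Gamma_1')$. The map
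\[
e(s,y)=M^{-1}\big(\Gamma(Ns)+y\,n(Ns)\big)
\]
commutes with the unit translation, and $e(s/N,y)$ has the required singular values. For large $M$ it embeds $(\RR/\mathbb Z)\times[-3/4,3/4]$ in $(\RR/\mathbb Z)\times(-1,1)$.

For small $\eps$, the maps $(1-\tau)(s,\eps y)+\tau e(s,\eps y)$ are embeddings as well. Indeed, since $\Gamma_1'>0$, they send $\{y=0\}$ to a graph and have a positive Jacobian along it. Rescaling $y$ before and after this homotopy, we see that $e$ is isotopic to the inclusion. The isotopy extension theorem \cite[Chapter 8, Theorem 1.3]{Hi} gives a compactly supported isotopy of $(\RR/\mathbb Z)\times(-1,1)$. We extend it by the identity and lift it to $\RR^2$.
\end{proof}

We may assume that $G_\tau$ is independent of $\tau$ near $0$ and near $1$. Let $\kappa$ be smooth and odd, with $1\le\kappa'\le3$, $\kappa(y)=y$ for $|y|\le1/2$, and $\kappa(3/4)=1$. Put
\[
\Lambda(s,y)=(Ns,\kappa(y)),\qquad S=G_1\circ\Lambda^{-1}.
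\]
Then $S(\Sigma)\subset\Sigma$ and $S(s+N,y)=S(s,y)+(1,0)$. Assuming, as we may, that $K\ge6$, the singular values of $DS$ on $\Sigma$ lie in $[1/(KM),K/M]$. By \eqref{sigma} we can fix $M>K$ so large that
\begin{equation}\label{ratios}
q_1:=(K/M)^3N(KM)^\al<1,\qquad q_2:=(K/M)\big((KM)^2/N\big)^{p-1}<1 .
\end{equation}
From now on constants may depend on $M$, but not on $n$. Let $t_n=(K/M)^n$, $\ell_n=(KM)^{-n}$, and
\[
\Phi_t=S^n\circ G_\tau\circ\Lambda^n,\qquad \tau=(t-T_n)/t_n,\quad T_n\le t\le T_{n+1}.
\]
Since $G_1=S\circ\Lambda$, this is a smooth isotopy for $0\le t<T$. It commutes with the unit translation and is the identity for $|y|\ge1$. Identify $(\RR/\mathbb Z)\times(-2,2)$ with a planar annulus by an area-preserving diffeomorphism, and extend $\Phi_t$ to the plane by the identity. This changes the estimates below only by constant factors. Fix an odd $W\in C_c^\infty(-1/2,1/2)$, $W\not\equiv0$. For $\xi=(s,y)$ define
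\[
m(t,\Phi_t\xi)=\frac1{\det D\Phi_t(\xi)},\qquad j(t,\Phi_t\xi)=m(t,\Phi_t\xi)\,\partial_t\Phi_t(\xi),\qquad w(t,\Phi_t\xi)=W(y),
\]
with $w=0$ off the annulus. Then $\diver b=0$ and $b\cdot\nabla w=0$.

Let $T_n\le t\le T_{n+1}$. If $\Lambda^n\xi\in\Sigma$, then $|\partial_t\Phi_t|\le C(K/M)^n/t_n=C$ and
\begin{equation}\label{det}
\det D\Phi_t(\xi)\ge c\,\big(N/(KM)^2\big)^n .
\end{equation}
If $\Lambda^n\xi\notin\Sigma$, then $\Phi_t$ is independent of $t$ near $\xi$ from the time $T_n$ on. In this case \eqref{det} is inherited from an earlier slab, because $N\le(KM)^2$. Hence $|b|\le Cm$, and the integral of $|b|^p$ over $(0,T)$ times the annulus is at most
\[
C\int_0^T\!\!\int(\det D\Phi_t)^{1-p}\,d\xi\,dt\le C\sum_nq_2^n<\infty .
\]
This proves (C1) and shows that $b\in L^p_{\rm loc}$.

For $|y|\le1/2$ we have $|\partial_y\Phi_t|\le C(K/M)^n$. Since $W$ is odd, for every test function $\psi$,
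\[
\int mw\psi\,dx'=\int_0^1\!\!\int W(y)\,\psi(\Phi_t(s,y))\,dy\,ds=O\big((K/M)^n\big),
\]
which is (C2). Finally, $W\circ\kappa=W$, so $w(t,\cdot)$ equals $W$ of the second coordinate of $G_\tau^{-1}\circ S^{-n}$. It is supported in $S^n(\Sigma)$, whose area per period is at most $2N^n(K/M)^{2n}$, and $|\nabla_{x'}w|\le C/\ell_n$. The velocity $j/m$ is bounded, so $|\partial_tw|\le C/\ell_n$ too. Thus $V_n\ell_n^{-\al}\le2q_1^n$, and (C3) follows from \eqref{ratios}. \qed

\end{document}
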